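\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Dr}{\mathbb{D}^{1/r}}
\newcommand{\ST}{\overline{ST}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{situation}[definition]{Situation}
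\newtheorem{rmk}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\title{Twisted points, polytopes and a short proof of the\\ orbifold formula for quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Xc=[U/G]$ be a smooth quotient stack with quotient space $X$. Groechenig, Wyss and Ziegler showed that $p$-adic integrals on $X$ can be read off from the value at infinity of a series counting points of the cyclotomic inertia stack of $\Xc$. We give a short proof of their theorem. We replace twisted points by open subsets of $U(F)$, compute the volumes of these sets by a change of variables, and remove the over-counting by Gaussian elimination and Ehrhart's theorem. The argument works over every non-archimedean local field $F$.
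\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, with ring of integers $\Oc$ and residue field $k$ of cardinality $q$. For a smooth $\Oc$-scheme $Y$ of relative dimension $d$, Weil's formula \cite{Wei82} says that $Y(\Oc)$ has volume $|Y(k)|q^{-d}$. For the coarse space of a smooth tame Deligne--Mumford stack $\Xc$, the orbifold formula \cite{DL02,Yas06,GWZ20} replaces this number by the weighted count
\[
M_r=\sum_{y\in I_{\mu_r}\Xc(k)}\frac{q^{-w(y)}}{|\Aut(y)(k)|},\qquad I_{\mu_r}\Xc=\Hom(B\mu_r,\Xc),
\]
for sufficiently divisible $r$. The weight $w(y)$ is recalled in Subsection \ref{ss:volume}.

If $\Xc$ has stabilisers of positive dimension, the numbers $M_r$ need not stabilise. Groechenig--Wyss--Ziegler discovered that they still determine the volume. They consider a smooth, S-complete quotient stack $\Xc=[U/G]$ with Zariski-locally trivial canonical bundle, and a birational morphism $\pi\colon\Xc\to X$ to an algebraic space along which integral points lift to twisted points (see Situation \ref{sit}). The set $X(\Oc)^\sharp$ of integral points lying generically in the isomorphism locus then carries a canonical measure $\mu_{orb}$.

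\begin{theorem}[\ref{main}; {\cite[Theorems 1.1 and 4.9]{GWZ24}}]\label{intro}
The series $Q(T)=\sum_{r\geq1}M_rT^r$ is a rational function without a pole at infinity, and
\[
\int_{X(\Oc)^\sharp}\mu_{orb}=-\lim_{T\to\infty}Q(T).
\]
\end{theorem}

This article gives a simpler proof. We treat the general form of the theorem, with admissible integrands and over each residue disc, which is the form used for the applications to BPS-invariants in \cite{GWZ24}.

\subsubsection*{Methods: Weil's formula \& Gaussian elimination}

We may assume that $G=\GL_n$. Choose compatible roots of a uniformiser $\varpi$, so that $a\in\BQ^n$ defines a diagonal matrix $\varpi^a$. The proof is a study of the single condition
\begin{equation}\label{cond}
\varpi^au\text{ is integral},\qquad\text{for }a\in\BQ^n\text{ and }u\in U(F).
\end{equation}

For fixed $a$, it defines an open subset $U_a\subset U(F)$. In homogeneous coordinates this is a union of boxes, so its volume is a weighted point count. The same construction for the conjugation action on $G$ gives a compact open subgroup $K_a\subset G(F)$, and $M_r$ is a finite sum of ratios $\vol(U_a)/\vol(K_a)$. By Fubini's theorem $M_r=\int N_r\,\mu_{orb}$, where $N_r(x)$ counts the $K_a$-orbits above $x$.

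For fixed $u$, condition \eqref{cond} defines a convex polytope in $\BQ^n$. Gaussian elimination writes $N_r(x)$ as a signed count of the $\frac1r\BZ^n$-points of finitely many polytopes, all of which have a point in common. By Ehrhart's theorem, the sequence $1,N_1(x),N_2(x),\dots$ satisfies a linear recurrence independent of $x$. Integrating the recurrence proves Theorem \ref{intro}.

\subsubsection*{Relation to previous work}

The only earlier proof we know is the original one in \cite[Sections 2--4]{GWZ24}. From it we take the idea of correcting the over-counting by an Ehrhart series. The polyhedrality and convexity arguments in Proposition \ref{polytope} are adapted from \cite[Subsections 3.5 and 3.6]{GWZ24}, and we give them in full. Working in $U(F)$ makes the following parts of that proof unnecessary.
\begin{itemize}
\item The analytic structure on the set of twisted points, built from quotient manifolds and Galois fixed loci, and the proof that it is a finite \'etale cover of its image in $X(\Oc)^\sharp$.
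\item The embedding of the fibres into the Bruhat--Tits building, which relies on the functoriality of buildings and on their Tannakian description. In its place we use Lemma \ref{normal}, an elementary statement about matrices.
\item The non-abelian cohomology and the rigidity of homomorphisms $\mu_r\to G$ used to compute volumes. With these goes the hypothesis of \cite[Theorem 4.3]{GWZ24} that $F$ has no non-trivial $p$-power roots of unity.
\item The decomposition of $X(\Oc)^\sharp$ into countably many open sets with constant Ehrhart series, and the resulting limit of rational functions.
\end{itemize}
Besides standard facts about stacks and $p$-adic measures, we quote Ehrhart's theorem and Sumihiro's theorem on torus actions. Both are also used in \cite{GWZ24}. To allow $U$ to be an algebraic space, we state the latter in the \'etale form due to Alper--Hall--Rydh. The classical form suffices when $U$ is a scheme, as it is in \cite[Subsection 3.5]{GWZ24}.

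Our tools have well-known antecedents. Rescaling coordinates by fractional powers of $\varpi$ goes back to Denef--Loeser \cite{DL02} and underlies Yasuda's untwisting \cite{Yas13}. The groups $K_a$ are parahoric subgroups, whose description by ramified covers is familiar from \cite{BS15}. Dividing by their volumes was suggested by Kottwitz's Euler--Poincar\'e functions \cite{Kot88}. Lemma \ref{normal} is a matrix form of the retraction of a building onto an apartment \cite{IM65,BT72}. For twisted arcs of Artin stacks in motivic integration, see \cite{HSU26} and the references there. A motivic orbifold formula for Artin stacks is announced in \cite{FLW23}.

\section{Twisted points of torus actions}

In this section we compute the volume of the set defined by \eqref{cond} for fixed $a$. Only the action of the diagonal torus plays a role.

\subsection{Definition and equivariant charts}

Fix a uniformiser $\varpi$ and compatible roots $\varpi^{1/r}$ for $r\geq 1$. The ring $\Oc_r=\Oc[\varpi^{1/r}]$ is a complete discrete valuation ring with residue field $k$. We denote its fraction field by $F_r$, and the unions over all $r$ by $\Oc_\infty$ and $F_\infty$. We normalise the valuation by $v(\varpi)=1$ and put $|\cdot|=q^{-v(\cdot)}$. The group scheme $\mu_r$ acts on $\Spec\Oc_r$ by scaling $\varpi^{1/r}$, and the quotient $\Dr=[\Spec\Oc_r/\mu_r]$ is the $r$-th root stack of $\Spec\Oc$. The residue characteristic may divide $r$.

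Let $H$ be the diagonal torus of $G=\GL_n$ and let $\Lambda_r=\frac1r\BZ^n$. For $a\in\Lambda_r$ we put
\[
\varpi^a=\diag(\varpi^{a_1},\dots,\varpi^{a_n})\in H(F_r),\qquad
\phi_a\colon\mu_r\to H,\quad\zeta\mapsto\diag(\zeta^{ra_1},\dots,\zeta^{ra_n}).
\]
An \emph{$H$-space} is a smooth separated algebraic space $Y$ of finite type over $\Oc$ with an action of $H$. We have $Y(\Oc_\infty)\subset Y(F_\infty)$ by separatedness, and $Y(\Oc_r)=Y(F_r)\cap Y(\Oc_\infty)$ by flat descent.

\begin{definition}
For an $H$-space $Y$ and $a\in\BQ^n$, let
\[
Y_a=\{u\in Y(F)\mid\varpi^au\in Y(\Oc_\infty)\}.
\]
For $z\in Y(k)$, let $Y_{a,z}\subset Y_a$ be the subset on which $\varpi^au$ reduces to $z$. Let $Y^a(k)\subset Y(k)$ be the set of points fixed, scheme-theoretically, by $\phi_a$.
\end{definition}

Let $a\in\Lambda_r$. Since $\Spec F_r\to\Spec F$ is a $\mu_r$-torsor, the map $u\mapsto\varpi^au$ identifies $Y(F)$ with the set of $\phi_a$-equivariant morphisms $\Spec F_r\to Y$. By flatness and separatedness, equivariance of an $\Oc_r$-point can be tested on the generic fibre. Hence
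\begin{equation}\label{untwist}
Y_a\cong\{\phi_a\text{-equivariant morphisms }\Spec\Oc_r\to Y\},\qquad
Y_a=\bigsqcup_{z\in Y^a(k)}Y_{a,z}.
\end{equation}

\begin{lemma}\label{hensel}
Let $h\colon V\to Y$ be an equivariant morphism of $H$-spaces which is \'etale at $z\in V^a(k)$. Then $h$ induces a bijection $V_{a,z}\to Y_{a,h(z)}$.
\end{lemma}
\begin{proof}
By Hensel's lemma, a point $y\in Y(\Oc_r)$ reducing to $h(z)$ has a unique lift $y'\in V(\Oc_r)$ reducing to $z$. By \eqref{untwist}, we must show that $y'$ is equivariant if $y$ is. The two morphisms $\mu_r\times\Spec\Oc_r\to V$ to be compared have the same composition with $h$, and both are constant with value $z$ on $\mu_r\times\Spec k$. Since $h$ is \'etale at $z$, they agree on an open neighbourhood of $\mu_r\times\Spec k$, hence everywhere.
\end{proof}

We use Sumihiro's theorem in the following form.

\begin{theorem}[\cite{Sum75,AHR19}]\label{charts}
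Let $Y$ be an $H$-space and $z\in Y(k)$. There exist an affine $H$-space $V$, an equivariant \'etale morphism $V\to Y$, and a point of $V(k)$ above $z$ with the same stabiliser as $z$.
\end{theorem}

We call such a $V$ a \emph{chart} at $z$.

\begin{rmk}
If $Y$ is a scheme, one takes an invariant affine open neighbourhood \cite[Corollary 3.11]{Sum75}. In general, $[Y/H]$ has affine diagonal and the stabiliser of $z$ is diagonalisable. So the local structure theorem (\cite[Theorem 1.1]{AHR19}, or \cite[Theorems 1.4 and 1.5]{AHHR24}) gives an affine \'etale morphism $[\Spec A/\GL_m]\to[Y/H]$ which is an isomorphism over the residual gerbe of $z$. Its pullback $V$ to $Y$ is an algebraic space of the form $[\Spec B/\GL_m]$, and is therefore affine \cite[Theorem 4.3.1]{Alp14}.
\end{rmk}

\subsection{A twisted version of Weil's formula}

A representation $E$ of $\mu_r$ over $k$ is a sum of characters $\zeta\mapsto\zeta^{c_j}$ with $0<c_j\leq r$. Its \emph{weight} is $\sum_jc_j/r$. We denote the weight by $w_a(E)$ when $\mu_r$ acts through $\phi_a$. Tangent spaces and differential forms are taken relative to $\Oc$.

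\begin{proposition}\label{weil}
Let $Y$ be an $H$-space and $z\in Y^a(k)$. Let $\omega$ be an invariant nowhere vanishing top form on an invariant open neighbourhood of $z$. Then $Y_{a,z}$ is open in $Y(F)$, and
\[
\int_{Y_{a,z}}|\omega|=q^{-w_a(T_zY)}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{hensel} we may replace $Y$ by a chart of the given neighbourhood. Choose generators $h_1,\dots,h_m$ of its coordinate ring which are homogeneous, say $h_j(tu)=\chi_j(t)h_j(u)$ with $\chi_j\in\BZ^n$, and put $\alpha_j=\langle\chi_j,a\rangle$. Then $Y_{a,z}$ is defined by the open conditions that $\varpi^{\alpha_j}h_j(u)$ be integral with reduction $h_j(z)$.

After renumbering, $dh_1,\dots,dh_d$ form a basis of $T_z^*Y$. The equivariant morphism $h=(h_1,\dots,h_d)\colon Y\to\BA^d$ is then \'etale at $z$. Its \'etale locus is open and invariant, and so contains $Y_{a,z}$. By Lemma \ref{hensel}, $h$ maps $Y_{a,z}$ bijectively onto $(\BA^d)_{a,h(z)}$. Since $z$ is fixed, $h_j(z)=0$ unless $\alpha_j\in\BZ$. The image is therefore a translate of the box
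\[
\prod_{j=1}^d\{t\in F\mid v(t)>-\alpha_j\}.
\]
Let $w_j\in(0,1]$ be congruent to $\alpha_j$ modulo $\BZ$, so that $w_a(T_zY)=w_1+\dots+w_d$. The least integer exceeding $-\alpha_j$ is $w_j-\alpha_j$, so the box has volume $\prod_{j\leq d}q^{\alpha_j-w_j}$.

The Jacobian $J=dh_1\wedge\dots\wedge dh_d/\omega$ is homogeneous of degree $\chi_1+\dots+\chi_d$. For $u\in Y_{a,z}$ the value $J(\varpi^au)$ is a unit, so $|J(u)|=\prod_{j\leq d}q^{\alpha_j}$. The change of variables formula gives the result.
\end{proof}

\begin{example}
Regard $G$ as an $H$-space under conjugation, and put $K=G(\Oc_\infty)$. The set $G_a$ is the compact open subgroup
\[
K_a=G(F)\cap\varpi^{-a}K\varpi^a,
\]
and $G^a(k)$ is the centraliser of $\phi_a$ in $G(k)$. At each point of $G^a(k)$, translation identifies the tangent space with the adjoint representation $\mathfrak g$. Give $G(F)$ the Haar measure defined by the bi-invariant form $\omega_G=\det(g)^{-n}\bigwedge dg_{ij}$. Proposition \ref{weil} yields
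\begin{equation}\label{volK}
\vol(K_a)=|G^a(k)|\,q^{-w_a(\mathfrak g)}.
\end{equation}
\end{example}

\section{Quotient stacks and polytopes}

We now fix $u$ in \eqref{cond} and let $a$ vary, in order to count the twisted points above a given point of $X$.

\subsection{The setting}

For a discrete valuation ring $R$ with uniformiser $\varpi_R$, let
\[
Z_R=\Spec R[s,t]/(st-\varpi_R),\qquad\ST_R=[Z_R/\BG_m],
\]
where $s$ and $t$ have weights $1$ and $-1$. The point $0=\{s=t=0\}$ is the only closed point of $\ST_R$. Its complement consists of two copies of $\Spec R$ glued along the generic point. An $\Oc$-stack $\Xc$ is \emph{S-complete} if, for every such $R$ over $\Oc$, every $\Oc$-morphism $\ST_R\setminus0\to\Xc$ extends uniquely to $\ST_R$ \cite[Definition 3.38]{AHH23}.

The following are the hypotheses of \cite[Subsection 4.3]{GWZ24}. All algebraic spaces are understood to be of finite presentation over $\Oc$.

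\begin{situation}\label{sit}
Let $\Xc=[U/G]$ be a smooth $\Oc$-stack, with $U$ a separated algebraic space and $G$ a smooth linear group scheme. Let $\pi\colon\Xc\to X$ be a morphism to an algebraic space which is birational, in the sense that it is an isomorphism over a dense open $W\subset X$ with dense preimage.

Let $X(\Oc)^\sharp$ be the set of $\Oc$-points of $X$ with generic point in $W$. Likewise, let $\Xc(\Dr)^\sharp$ be the set of isomorphism classes of morphisms $\Dr\to\Xc$ with generic point in $W$. We call these \emph{twisted points}. Since $\Dr$ has coarse space $\Spec\Oc$, there are maps $\pi_r\colon\Xc(\Dr)^\sharp\to X(\Oc)^\sharp$. We assume:
\begin{enumerate}
\item $\Xc$ is S-complete.
\item Every point of $X(\Oc)^\sharp$ lies in the image of some $\pi_r$.
\item There is an open cover $\Xc=\bigcup_i\Xc_i$ with a trivialising section $\omega_i$ of the canonical bundle on each $\Xc_i$.
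\end{enumerate}
\end{situation}

We embed $G$ in $\GL_n$ and replace $U$ by $U\times^G\GL_n$, so that $G=\GL_n$ from now on. Then $U$ is an $H$-space, and $K_a$ preserves $U_a$. Let $\pr\colon U\to\Xc$ be the projection and $U_W$ the preimage of $W$. Put
\[
\Delta_r=\{a\in\Lambda_r\mid1>a_1\geq\dots\geq a_n\geq0\}.
\]

\begin{lemma}\label{points}
There is an equivalence of groupoids
\[
I_{\mu_r}\Xc(k)\simeq\bigsqcup_{a\in\Delta_r}[U^a(k)/G^a(k)].
\]
Every morphism $\Dr\to\Xc$ is induced by $\varpi^au$ for some $a\in\Delta_r$ and $u\in U_a$. If $u\in U_{a,z}$, its restriction to $B\mu_{r,k}$ is the object $(z,\phi_a)$ given by $z\in U^a(k)$.
\end{lemma}
\begin{proof}
A $G$-torsor on $B\mu_{r,k}$ is an $n$-dimensional representation of $\mu_r$. It is isomorphic to $\phi_a$ for a unique $a\in\Delta_r$, and its automorphism group is $G^a(k)$. A $G$-torsor on $\Dr$ is a $\BZ/r$-graded $\Oc_r$-module which is free of rank $n$. It has a homogeneous basis by Nakayama's lemma, so it too is defined by some $\phi_a$ with $a\in\Delta_r$. A morphism to $\Xc$ with this underlying torsor is a $\phi_a$-equivariant morphism to $U$ from $\Spec k$, respectively $\Spec\Oc_r$. Now apply \eqref{untwist}.
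\end{proof}

The next lemma serves to make $\mu_{orb}$ well defined.

\begin{lemma}\label{twolifts}
Let $R$ be a discrete valuation ring over $\Oc$, and let $y,y'\in\Xc(R)$ be generically isomorphic. Then $y$ and $y'$ factor through a common $\Xc_i$, and $\pi(y)=\pi(y')$.
\end{lemma}
\begin{proof}
The two points define a morphism $\ST_R\setminus0\to\Xc$, which extends to $\ST_R$. Any $\Xc_i$ containing the image of $0$ contains the whole image. The composition $\ST_R\to X$ factors through the good moduli space $\Spec R$, by its universal property \cite[Theorem 6.6]{Alp13}.
\end{proof}

In particular $W$ is separated and, by (ii), the map $X(\Oc)^\sharp\to W(F)$ is injective. We regard $X(\Oc)^\sharp$ as a subset of the $F$-analytic manifold $W(F)$. By Hilbert's Theorem 90 and the implicit function theorem, $\pr\colon U_W(F)\to W(F)$ is a principal $G(F)$-bundle.

\subsection{The polytope of a point}

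For an $H$-space $Y$ and $u\in Y(F)$ we put
\[
P(u)=\{a\in\BQ^n\mid u\in Y_a\}.
\]

\begin{construction}\label{sigma}
Choose a chart at each of the finitely many points of $U(k)$, and let $V\to U$ be their disjoint union. By Hensel's lemma and Lemma \ref{hensel}, the maps
\begin{equation}\label{onto}
V(\Oc_\infty)\to U(\Oc_\infty)\qquad\text{and}\qquad V_a\to U_a\quad(a\in\BQ^n)
\end{equation}
are surjective. Choose finitely many homogeneous generators $h_j$ of the coordinate ring of $V$. Let $\Sigma\subset\BZ^n$ consist of their degrees $\chi_j$ and the roots $e_i-e_l$ of $G$. Let $\delta\geq1$ be a common multiple of the non-zero determinants formed from $n$ vectors of $\Sigma$.

A \emph{$\Sigma$-polyhedron} is a subset of $\BQ^n$ defined by finitely many inequalities $\langle\chi,a\rangle\geq m$ with $\chi\in\Sigma$ and $m\in\BZ$. A \emph{$\Sigma$-polytope} is a bounded convex subset of $\BQ^n$ which is a finite union of $\Sigma$-polyhedra. By Cramer's rule, the vertices of a bounded $\Sigma$-polyhedron lie in $\Lambda_\delta$. Hence every $\Sigma$-polytope is the convex hull of a finite subset of $\Lambda_\delta$.
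\end{construction}

\begin{proposition}\label{polytope}
For $u\in U_W(F)$, the set $P(u)$ is a (possibly empty) $\Sigma$-polytope. Moreover, there is an integer $C\geq0$, depending on $u$, such that $P(gu)\subset[-C,C]^n$ for all $g\in G(\Oc)$.
\end{proposition}
\begin{proof}
\emph{Polyhedrality.} By \eqref{onto}, $P(u)$ is the union of the sets $P(u')$ for the finitely many $u'\in V(F)$ above $u$. Each $P(u')$ is the $\Sigma$-polyhedron defined by $\langle\chi_j,a\rangle\geq-v(h_j(u'))$ for those $j$ with $h_j(u')\neq0$.

\emph{Boundedness.} The $F$-point $\pr(u)$ is closed in $X_F$, so the orbit map $\gamma\mapsto\gamma u$ is a closed immersion $G_F\to U_F$. The preimage of this orbit is closed in the affine scheme $V_F$. The entries of $\gamma$ and $\gamma^{-1}$ are functions on this preimage, and so they extend to $V_F$. Choose $C$ such that the extensions lie in $\varpi^{-C}\Gamma(V,\Oc_V)$. By \eqref{onto}, if $\gamma\in G(F_\infty)$ and $\gamma u\in U(\Oc_\infty)$, then the entries of $\gamma^{\pm1}$ have valuation at least $-C$. For $\gamma=\varpi^ag$ with $g\in G(\Oc)$, this gives $a\in[-C,C]^n$.

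\emph{Convexity.} Let $a,b\in P(u)$. Choose $r$ with $a,b\in\Lambda_r$, put $R=\Oc_r$, and let $\lambda\colon\BG_m\to H$ be the cocharacter $r(b-a)$. On $Z_R$ we have $st=\varpi^{1/r}$, so the morphisms
\[
\lambda(s)\,\varpi^au\ \text{ on }\{s\neq0\}\qquad\text{and}\qquad\lambda(t)^{-1}\varpi^bu\ \text{ on }\{t\neq0\}
\]
glue to a $\lambda$-equivariant morphism $\psi\colon Z_R\setminus0\to U$. By S-completeness, $\pr\circ\psi$ extends to $Z_R\to\Xc$. Then $\psi$ is a section over $Z_R\setminus0$ of the $G$-torsor $Z_R\times_{\Xc}U$. This torsor is affine, $Z_R$ is regular and $0$ has codimension two, so $\psi$ extends to $Z_R$ by Hartogs' theorem. For rational $\tau\in[0,1]$, it sends the $\Oc_\infty$-point $(s,t)=(\varpi^{\tau/r},\varpi^{(1-\tau)/r})$ to $\varpi^{a+\tau(b-a)}u$. Thus $a+\tau(b-a)\in P(u)$.
\end{proof}

\subsection{Counting twisted points}

For $x\in X(\Oc)^\sharp$ we define
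\[
N_0(x)=1,\qquad N_r(x)=\sum_{a\in\Delta_r}\big|K_a\backslash\big(U_a\cap\pr^{-1}(x)\big)\big|\quad(r\geq1).
\]
One can check that $N_r(x)=|\pi_r^{-1}(x)|$ for $r\geq 1$, but we will only use the definition.

\begin{theorem}\label{recurrence}
Let $\delta$ be as in Construction \ref{sigma}. For all $x\in X(\Oc)^\sharp$ and $r\geq0$, the number $N_r(x)$ is finite and
\begin{equation}\label{rec}
\sum_{j=0}^{n+1}(-1)^j\binom{n+1}{j}N_{r+j\delta}(x)=0.
\end{equation}
\end{theorem}

We deduce this from Ehrhart's theorem (\cite{Ehr62}, \cite[Theorem 4.6.8]{Sta12}), which states the following. Let $P$ be the convex hull of a \emph{non-empty} finite subset of $\Lambda_\delta$, and put
\[
L_P(0)=1,\qquad L_P(r)=|P\cap\Lambda_r|\quad(r\geq1).
\]
Then on each residue class of non-negative integers modulo $\delta$, the function $L_P$ is a polynomial of degree at most $n$. In particular, $L_P$ satisfies the recurrence \eqref{rec}.

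Let $\Iw\subset G(\Oc)$ be the group of matrices which are upper triangular modulo $\varpi$. For $g\in\Iw$, the matrix $\varpi^ag\varpi^{-a}$ has unit determinant and entries $\varpi^{a_i-a_l}g_{il}$. Hence
\[
P(g)=\{a\in\BQ^n\mid g\in K_a\}=\{a\in\BQ^n\mid a_i-a_l\geq-v(g_{il})\text{ for all }i\neq l\}
\]
is a $\Sigma$-polyhedron which contains every $\Delta_r$. In other words, $\Iw\subset K_a$ for $a\in\Delta_r$.

Recall that $K=G(\Oc_\infty)$. Let $\Bc_r$ be the set of cosets $K\varpi^ag\subset G(F_\infty)$ with $a\in\Lambda_r$ and $g\in G(F)$. By definition, $K\varpi^ag=K\varpi^ag'$ if and only if $g'g^{-1}\in K_a$.

\begin{lemma}\label{normal}
Every element of $\Bc_r$ can be written as $K\varpi^ag$ in each of the following two ways:
\begin{enumerate}[label=(\alph*)]
\item with $a\in\Delta_r$ and $g\in G(F)$;
\item with $a\in\Lambda_r$ and $g\in\Iw$.
\end{enumerate}
In each case $a$ is unique.
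\end{lemma}
\begin{proof}
If $\nu\in G(F)$ is a monomial matrix, then $K\varpi^a\nu=K\varpi^b$, where $b$ arises from $a$ by a permutation and an integer translation. Every such $b$ occurs, which gives the form (a).

Any $g\in G(F)$ can be written as $g'\nu g''$ with $g',g''\in\Iw$ and $\nu$ monomial. To see this, consider the entries of least valuation, and take as pivot the leftmost one in the lowest row containing any. Elementary matrices in $\Iw$ clear its row and column, and one continues by induction. For $a\in\Delta_r$ we have $g'\in K_a$, so $K\varpi^ag=K\varpi^a\nu g''=K\varpi^bg''$. This gives the form (b).

For uniqueness, suppose that $\varpi^bg\varpi^{-a}\in K$ with $g\in G(F)$. Some term in the expansion of its determinant is a unit, so $b$ is congruent modulo $\BZ^n$ to a permutation of $a$. If $a,b\in\Delta_r$, this forces $a=b$. If instead $g\in\Iw$, then the diagonal entries and the determinant of $g$ are units. Thus $b_i\geq a_i$ for all $i$ and $\sum b_i=\sum a_i$, and again $a=b$.
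\end{proof}

\begin{proof}[Proof of Theorem \ref{recurrence}]
By (ii) and Lemma \ref{points}, there exist $c\in\bigcup_s\Delta_s$ and $u\in U_c$ with $\pr(u)=x$. Let $r\geq1$. The condition $\gamma u\in U(\Oc_\infty)$ depends only on the coset $K\gamma$. Since $G(F)$ acts simply transitively on $\pr^{-1}(x)$, the form (a) shows that
\[
N_r(x)=\big|\{K\gamma\in\Bc_r\mid\gamma u\in U(\Oc_\infty)\}\big|.
\]

We count the same set using the form (b). Take $C$ as in Proposition \ref{polytope}. The subgroup $\Gamma=1+\varpi^{2C+1}\Mat_n(\Oc)$ has finite index in $\Iw$, and lies in $K_a$ for all $a\in[-C,C]^n$. Let $g_1,\dots,g_m$ represent $\Gamma\backslash\Iw$. The cosets to be counted are then the $K\varpi^ag_i$ with $a\in\Lambda_r\cap P(g_iu)$. Such a coset determines $a$, and it equals $K\varpi^ag_j$ exactly when $a\in P(g_ig_j^{-1})$. Counting each coset at the least possible index $i$, we obtain
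\begin{equation}\label{count}
N_r(x)=\sum_{i=1}^m\Big|\Lambda_r\cap\Big(P(g_iu)\setminus\bigcup_{j<i}P(g_ig_j^{-1})\Big)\Big|
=\sum_{i=1}^m\ \sum_{A\subset\{1,\dots,i-1\}}(-1)^{|A|}\,|\Lambda_r\cap P_{i,A}|,
\end{equation}
where
\[
P_{i,A}=P(g_iu)\cap\bigcap_{j\in A}P(g_ig_j^{-1}).
\]
These sets do not depend on $r$, and they are $\Sigma$-polytopes by Proposition \ref{polytope}. All of them contain $c$, because $\Iw\subset K_c$ and $K_c$ preserves $U_c$. The signs in \eqref{count} add up to $1$, since they cancel for each $i>1$. Therefore
\[
N_r(x)=\sum_{i,A}(-1)^{|A|}L_{P_{i,A}}(r)
\]
holds for $r=0$ as well as for $r\geq1$, and Ehrhart's theorem gives \eqref{rec}.
\end{proof}

\section{$p$-adic integration}

We remain in Situation \ref{sit} and combine the results of the last two sections.

\subsection{The volume formula}\label{ss:volume}

We first recall the measure, the weight and the class of integrands.

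The preimage $\pr^{-1}(\Xc_i)\subset U$ carries the $G$-invariant nowhere vanishing top form $\tilde\omega_i=\pr^*\omega_i\wedge\omega_G$, so Proposition \ref{weil} applies at every $z\in U^a(k)$. Write $U_a^\sharp$ and $U_{a,z}^\sharp$ for the intersections of $U_a$ and $U_{a,z}$ with $U_W(F)$. By Lemma \ref{points}, the points of $X(\Oc)^\sharp$ which lift to a twisted point of $\Xc_i$ form a union of sets $\pr(U_{a,z}^\sharp)$. They therefore form an open subset of $W(F)$, and by (ii) these subsets cover $X(\Oc)^\sharp$.

The \emph{orbifold measure} $\mu_{orb}$ is given by $|\omega_i|$ on the $i$-th of these subsets. To see that this is consistent, suppose that $x$ has twisted lifts $y$ in $\Xc_i$ and $y'$ in $\Xc_j$. By Lemma \ref{twolifts}, applied over a common $\Oc_r$, both lie in some $\Xc_l$. Then $\omega_i/\omega_l$ is a unit along $y$ and $\omega_j/\omega_l$ is a unit along $y'$, so $|\omega_i|=|\omega_j|$ at $x$.

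The \emph{weight} of a point $y=(z,\phi_a)$ of $I_{\mu_r}\Xc(k)$ is the weight of the tangent complex $[\mathfrak g\to T_zU]$, that is,
\[
w(y)=w_a(T_zU)-w_a(\mathfrak g).
\]
Let $I_{\hat\mu}\Xc(k)$ be the union of the $I_{\mu_r}\Xc(k)$. Sums over these groupoids, and functions on them, refer to isomorphism classes.

\begin{definition}
A function $f\colon X(\Oc)^\sharp\to\BC$ is \emph{admissible} if there is a function $\bar f\colon I_{\hat\mu}\Xc(k)\to\BC$ such that $f(\pi_r(y))=\bar f(y|_{B\mu_{r,k}})$ for all $r\geq1$ and $y\in\Xc(\Dr)^\sharp$. In this case we put
\[
M_r(f)=\sum_{y\in I_{\mu_r}\Xc(k)}\bar f(y)\frac{q^{-w(y)}}{|\Aut(y)(k)|}\qquad(r\geq1).
\]
\end{definition}

An admissible function takes the constant value $\bar f(z,\phi_a)$ on $\pr(U^\sharp_{a,z})$, so it is locally constant. In \cite{GWZ24} it is also required to be integrable. We will see that this is automatic.

\begin{proposition}\label{volume}
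Let $f$ be admissible and $r\geq1$. Then $fN_r$ is integrable, and
\[
\int_{X(\Oc)^\sharp}fN_r\,\mu_{orb}=M_r(f).
\]
\end{proposition}
\begin{proof}
Let $\tilde\mu$ be the measure on the principal $G(F)$-bundle $\pr^{-1}(X(\Oc)^\sharp)$ which is locally the product of $\mu_{orb}$ and the Haar measure. If $z\in U^a(k)$ lies above $\Xc_i$, then $\tilde\mu=|\tilde\omega_i|$ on $U_{a,z}^\sharp$. The $F$-points of the nowhere dense closed subspace $U\setminus U_W$ form a null set. So Proposition \ref{weil} gives $\tilde\mu(U_{a,z}^\sharp)=q^{-w_a(T_zU)}$. In particular, $f\circ\pr$ is integrable on $U_a^\sharp$.

Each $K_a$-orbit in a fibre of $\pr$ has measure $\vol(K_a)$. Fubini's theorem, \eqref{untwist} and \eqref{volK} now give
\[
\int_{X(\Oc)^\sharp}fN_r\,\mu_{orb}
=\sum_{a\in\Delta_r}\frac1{\vol(K_a)}\int_{U_a^\sharp}(f\circ\pr)\,\tilde\mu
=\sum_{a\in\Delta_r}\ \sum_{z\in U^a(k)}\bar f(z,\phi_a)\frac{q^{-w_a(T_zU)+w_a(\mathfrak g)}}{|G^a(k)|}.
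\]
By Lemma \ref{points} and the orbit--stabiliser formula, the right-hand side is $M_r(f)$.
\end{proof}

\subsection{The orbifold formula}

For $x\in X(k)$, let $B(x)\subset X(\Oc)^\sharp$ be the set of points reducing to $x$, and let $\Xc_x$ be the fibre of $\pi$ over $x$.

\begin{theorem}\label{main}
In Situation \ref{sit}, every admissible function $f$ is integrable. For every $x\in X(k)$, the series
\[
Q_f(T)=\sum_{r\geq1}M_r(f)T^r\qquad\text{and}\qquad
Q_{x,f}(T)=\sum_{r\geq1}\ \sum_{y\in I_{\mu_r}\Xc_x(k)}\bar f(y)\frac{q^{-w(y)}}{|\Aut(y)(k)|}T^r
\]
are rational functions of degree at most $0$, and
\[
\int_{X(\Oc)^\sharp}f\,\mu_{orb}=-\lim_{T\to\infty}Q_f(T),\qquad
\int_{B(x)}f\,\mu_{orb}=-\lim_{T\to\infty}Q_{x,f}(T).
\]
\end{theorem}
\begin{proof}
Multiply \eqref{rec} by $f$. The case $r=0$ expresses $f=fN_0$ as a linear combination of the functions $fN_{j\delta}$ with $j\geq1$, so $f$ is integrable by Proposition \ref{volume}. Put $M_0(f)=\int_{X(\Oc)^\sharp}f\,\mu_{orb}$. Integrating, we find
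\begin{equation}\label{recM}
\sum_{j=0}^{n+1}(-1)^j\binom{n+1}{j}M_{r+j\delta}(f)=0\qquad\text{for all }r\geq0.
\end{equation}
This says that $(1-T^\delta)^{n+1}\big(M_0(f)+Q_f(T)\big)$ is a polynomial of degree less than $\delta(n+1)$. Hence $M_0(f)+Q_f(T)$ is a rational function vanishing at infinity, which proves the assertions about $Q_f$.

The reduction of $\pi_r(y)$ is the image of $y|_{B\mu_{r,k}}$ in $X(k)$. So $f\cdot\mathbf 1_{B(x)}$ is admissible, with associated function $\bar f\cdot\mathbf 1_{I_{\hat\mu}\Xc_x(k)}$. Its series is $Q_{x,f}$, and the remaining assertions follow.
\end{proof}

Theorem \ref{intro} is the case $f=1$.

\begin{rmk}
The degree is exactly $0$ if and only if the corresponding integral is non-zero, for instance when $f=1$ and the domain is non-empty. Since $f=0$ is admissible, ``degree $0$'' in \cite{GWZ24} is to be read in this sense. The case $r=0$ of \eqref{recM} also gives a formula without a limit:
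\[
\int_{X(\Oc)^\sharp}f\,\mu_{orb}=\sum_{j=1}^{n+1}(-1)^{j-1}\binom{n+1}{j}M_{j\delta}(f).
\]
\end{rmk}

We end with an example in which $G$ is non-abelian.

\begin{example}
Let $G=\GL_2$ act on $U=\Mat_2\times\Mat_2$ by $g(A,B)=(gA,Bg^{-1})$, and let $\pi(A,B)=BA\in X=\Mat_2$. This is an instance of Situation \ref{sit} with $W=\GL_2$, and $\mu_{orb}$ is the additive Haar measure on $\Mat_2(\Oc)$. The points $a\in\Delta_r$ fall into four types:
\[
\begin{array}{c|c|c|c|c}
a&\text{number of such }a&|U^a(k)|&w&|G^a(k)|\\\hline
a_1=a_2=0&1&q^8&4&|\GL_2(k)|\\
a_1=a_2>0&r-1&1&0&|\GL_2(k)|\\
a_1>a_2=0&r-1&q^4&3&(q-1)^2\\
a_1>a_2>0&(r-1)(r-2)/2&1&1&(q-1)^2
\end{array}
\]
Thus $M_r$ is a polynomial in $r$, and $-\lim_{T\to\infty}Q(T)$ is its value at $r=0$. This value is
\[
\frac{q^4-1}{q(q-1)(q^2-1)}-\frac{q}{(q-1)^2}+\frac{q^{-1}}{(q-1)^2}=1,
\]
which is the volume of $\Mat_2(\Oc)$.
\end{example}

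\end{document}
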